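\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Lim}{Lim}

\title{Magneto-resistance in composites:\\ a short proof of the Briane--Pater theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Briane and Pater showed that, in a three-dimensional composite under a low magnetic field, homogenization can only increase the energy dissipated by the magneto-resistance, and that the increase vanishes exactly when the curl of the Hall field is compact in $H^{-1}$. We give a short proof of both statements in the general setting of $H$-convergence. The conductor is compared with and without the magnetic field at equal macroscopic current. Completing one square then identifies the increase with the energy of the deflected current. No expansion of the correctors and no duality lemma are needed.
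\end{abstract}

\section{Introduction}

A magnetic field $h\in\R^3$ turns the resistivity of a conductor into a non-symmetric matrix $\rho(h)$, subject to Onsager's reciprocity $\rho(-h)=\rho(h)^\T$. For small $h$ one writes
\begin{equation}
\rho(h)=\rho(0)+\mathscr R(h)+\mathscr M(h,h)+o(|h|^2).
\end{equation}
The matrix $\mathscr R(h)$ is antisymmetric, so the Hall field $\mathscr R(h)j$ does no work on the current $j$. The leading change in the dissipation is therefore $\mathscr M(h,h)j\cdot j$. The symmetric matrix $\mathscr M(h,h)$ is the magneto-resistance, and Kohler's law \cite{Koh} predicts its positivity for an ordinary homogeneous conductor. A composite has an effective resistivity $\rho_*(h)$ with an expansion of the same kind, and one wishes to compare its magneto-resistance $\mathscr M_*$ with that of the phases.

\bigskip

The effective Hall term was computed by Bergman \cite{Ber} for periodic media, then by Briane, Manceau and Milton \cite{BMM} and by Briane and Milton \cite{BM} without periodicity. The second-order term was studied by Briane \cite{Bri} in dimension two and by Briane and Pater \cite{BP} in dimension three. For a periodic composite, the main result of \cite{BP} says that every zero-field current $j$ satisfies
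\begin{equation}\label{intro-ineq}
\mathscr M_*(h,h)\langle j\rangle\cdot\langle j\rangle\ \ge\ \big\langle \mathscr M(h,h)j\cdot j\big\rangle,
\end{equation}
with equality if and only if $\mathscr R(h)j$ is curl free. Theorem~3.1 of \cite{BP} covers arbitrary $H$-converging sequences, and the condition of equality is then the compactness in $H^{-1}$ of the curl of the Hall field.

The proof in \cite{BP}, which is the only one known to us, keeps the macroscopic \emph{electric field} fixed as $h$ varies. The conductivity and the correctors are expanded to second order, and the result is converted to resistivities. The gap in \eqref{intro-ineq} comes out as a difference of two non-negative terms (\cite{BP}, Theorem~2.1). Its sign and its vanishing are then settled by a duality lemma (\cite{BP}, Lemma~3.1), proved with partitions of unity and local correctors.

\bigskip

Here we keep the macroscopic \emph{current} fixed. In the periodic case, let $j^h$ be the current under the field $h$ which has the same average as $j$. Then, with no approximation,
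\begin{equation}\label{intro-id}
\big(\rho_*(h)-\rho_*(0)\big)\langle j\rangle\cdot\langle j\rangle
=\big\langle\big(\rho(h)-\rho(0)\big)j^h\cdot j^h\big\rangle
+\big\langle\rho(0)(j^h-j)\cdot(j^h-j)\big\rangle .
\end{equation}
The Hall terms drop out of these quadratic forms. Hence \eqref{intro-id} gives both the estimate $j^h-j=O(|h|)$ and an expression of the gap as a single square. The case of equality is read off from the difference of the two Ohm's laws. In the non-periodic case, the div-curl lemma takes the place of averaging.

The ingredients are classical. Completing the square is the usual proof of Thomson's principle (see, \textit{e.g.}, \cite{Mil}) and of the Murat--Tartar comparison of $H$-limits \cite{MT,Tar}. Normalizing by the mean current is familiar from Bergman's formula \cite{Ber} (see also \cite{KMKW}, Section~3). That fluctuations of the Hall field induce a magneto-resistance is well known in physics (see, \textit{e.g.}, \cite{BS}). The theorem itself is due to Briane and Pater. Our contribution is to derive the whole of it from \eqref{intro-id}.

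\bigskip

Section~\ref{sec2} sets out the assumptions and establishes the formula for the gap. Section~\ref{sec3} deduces the theorem and its periodic version.

\subsection*{Notations}

\begin{itemize}
\item $\Omega$ is a bounded open subset of $\R^3$, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $\e$ runs through a sequence which tends to $0$.
\item $A^s:=\frac12(A+A^\T)$. Symmetric matrices are ordered as quadratic forms.
\item For $0<\alpha\le\beta$, the class $\mathcal M(\alpha,\beta;\Omega)$ consists of the measurable matrix fields $A$ with $A\xi\cdot\xi\ge\alpha|\xi|^2$ and $A^{-1}\xi\cdot\xi\ge\beta^{-1}|\xi|^2$ a.e.\ in $\Omega$, for all $\xi\in\R^3$. They satisfy $|A\xi|\le\beta|\xi|$ and $|A^{-1}\xi|\le\alpha^{-1}|\xi|$.
\item $\curl u:=(\partial_ku_i-\partial_iu_k)_{i,k}$. This operator is bounded from $L^2(\Omega)^3$ to $H^{-1}(\Omega)^{3\times3}$. For a matrix field, $\Curl$ is the curl taken column by column.
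\item $\langle\cdot\rangle$ is the mean value over $Y:=(0,1)^3$.
\item For real numbers $a_\e^t$ indexed by $\e$ and $t>0$,
\[
\Lim a_\e^t=a\qquad\text{means}\qquad\lim_{t\to0}\,\limsup_{\e\to0}\,|a_\e^t-a|=0 .
\]
Such a limit is unique, additive and order preserving.
\item $C$ is a constant which depends neither on $\e$ nor on $t$.
\end{itemize}

\begin{Def}[Murat, Tartar \cite{MT}]
Let $A_\e,A_*\in\mathcal M(\alpha,\beta;\Omega)$. The sequence $A_\e$ $H$-converges to $A_*$ if, for every $u\in H^1_0(\Omega)$, the solutions $u_\e\in H^1_0(\Omega)$ of $\dv(A_\e\nabla u_\e)=\dv(A_*\nabla u)$ satisfy $u_\e\rightharpoonup u$ in $H^1_0(\Omega)$ and $A_\e\nabla u_\e\rightharpoonup A_*\nabla u$ in $L^2(\Omega)^3$.
\end{Def}

Two standard facts of homogenization theory are used without proof.
\begin{itemize}
\item \emph{Transposition} \cite{MT,Tar}. If $A_\e$ $H$-converges to $A_*$, then $A_\e^\T$ $H$-converges to $A_*^\T$.
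\item \emph{The div-curl lemma} \cite{Mur,Tar}. Let $a_\e\rightharpoonup a$ and $b_\e\rightharpoonup b$ in $L^2(\Omega)^3$. If $\curl a_\e$ and $\dv b_\e$ are relatively compact in $H^{-1}(\Omega)$, then $a_\e\cdot b_\e\to a\cdot b$ in $\mathscr D'(\Omega)$.
\end{itemize}

\section{The effective magneto-resistance at fixed current}\label{sec2}

\subsection{The local and the effective resistivity}

Let $O\subset\R^3$ be an open ball centered at $0$. We assume that for every $h\in O$,
\begin{equation}\label{H1}
\sigma_\e(h)\in\mathcal M(\alpha,\beta;\Omega)\quad\text{$H$-converges to}\quad\sigma_*(h).
\end{equation}
The resistivities are $\rho_\e(h):=\sigma_\e(h)^{-1}$ and $\rho_*(h):=\sigma_*(h)^{-1}$, and the argument is omitted when $h=0$. We assume that, as $h\to0$,
\begin{align}
\sup_\e\big\|\rho_\e(h)-\rho_\e-\mathscr R_\e(h)-\mathscr M_\e(h,h)\big\|_\infty&=o(|h|^2),\label{H2}\\
\big\|\rho_*(h)-\rho_*-\mathscr R_*(h)-\mathscr M_*(h,h)\big\|_1&=o(|h|^2).\label{H3}
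\end{align}
Here $\rho_\e,\rho_*$ are symmetric, $\mathscr R_\e(h),\mathscr R_*(h)$ are antisymmetric and linear in $h$, and $\mathscr M_\e(h,h)$, $\mathscr M_*(h,h)$ are symmetric and quadratic in $h$. All these fields are bounded in $L^\infty(\Omega)$, uniformly in $\e$. These assumptions are contained in the hypotheses (2.1)--(2.8) of \cite{BP}; for the norm in \eqref{H3}, see Remark~\ref{rem-ae}. In \cite{BP} the Hall term is written $\mathscr R_\e(h)=\mathscr E(R_\e h)$, where $R_\e$ is the Hall matrix and $\mathscr E$ identifies vectors with antisymmetric matrices.

The zero-field corrector is the matrix field $P_\e^0$ such that, for $\lambda\in\R^3$,
\begin{equation}\label{corr}
P_\e^0\lambda\in\lambda+\nabla H^1_0(\Omega),\qquad\dv(\sigma_\e P_\e^0\lambda)=\dv(\sigma_*\lambda).
\end{equation}
The gap to be studied is the symmetric matrix field
\begin{equation}\label{gap}
\mathscr D(h,h):=\sigma_*\,\mathscr M_*(h,h)\,\sigma_*-\lim_{w-L^1(\Omega)}(\sigma_\e P_\e^0)^\T\mathscr M_\e(h,h)\,(\sigma_\e P_\e^0).
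\end{equation}
As in \cite{BP}, we work along a sequence for which this weak $L^1(\Omega)$ limit exists. (On a regular domain, the Meyers estimate \cite{Mey} always provides such a subsequence. It plays no role in the proofs below.)

\subsection{Currents with a prescribed limit}

We first allow the constant $\lambda$ in \eqref{corr} to be any $L^2$ field. This is a standard property of $H$-convergence (compare \cite{Tar,GM}), and we include the usual argument.

\begin{Lem}\label{lem}
Let $A_\e\in\mathcal M(\alpha,\beta;\Omega)$ $H$-converge to $A_*$, let $b\in L^2(\Omega)^3$, and let $w_\e\in H^1_0(\Omega)$ solve $\dv\big(A_\e(b+\nabla w_\e)\big)=\dv(A_*b)$. Then $\|\nabla w_\e\|_2\le2\beta\alpha^{-1}\|b\|_2$, and
\[
w_\e\rightharpoonup0\ \text{ in }H^1_0(\Omega),\qquad A_\e(b+\nabla w_\e)\rightharpoonup A_*b\ \text{ in }L^2(\Omega)^3 .
\]
\end{Lem}

\begin{proof}
The Lax--Milgram theorem gives existence, uniqueness and the bound. Let $(w,q)$ be a weak cluster point of $\big(w_\e,A_\e(b+\nabla w_\e)\big)$. For $u\in\mathscr C_c^\infty(\Omega)$, let $u_\e\in H^1_0(\Omega)$ solve $\dv(A_\e^\T\nabla u_\e)=\dv(A_*^\T\nabla u)$. By transposition and the div-curl lemma, the equality
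\[
A_\e(b+\nabla w_\e)\cdot\nabla u_\e=(b+\nabla w_\e)\cdot A_\e^\T\nabla u_\e
\]
becomes $q\cdot\nabla u=A_*(b+\nabla w)\cdot\nabla u$ a.e.\ in the limit. Locally $\nabla u$ can be any constant vector, so $q=A_*(b+\nabla w)$. Since $\dv q=\dv(A_*b)$, we get $\dv(A_*\nabla w)=0$. Thus $w=0$ and $q=A_*b$.
\end{proof}

Fix $h\in O$ and $\lambda\in\R^3$, and prescribe the macroscopic current $j_*:=\sigma_*\lambda$. For $t\in[0,1]$, apply Lemma~\ref{lem} with $A_\e=\sigma_\e(th)$ and $b=e_*^t:=\rho_*(th)j_*$. This yields electric fields and currents
\[
e_\e^t:=e_*^t+\nabla w_\e^t,\qquad j_\e^t:=\sigma_\e(th)\,e_\e^t,
\]
which are bounded in $L^2(\Omega)^3$ uniformly in $\e$ and $t$, and which satisfy
\begin{equation}\label{fields}
e_\e^t\rightharpoonup e_*^t,\qquad\curl e_\e^t=\curl e_*^t,\qquad j_\e^t\rightharpoonup j_*,\qquad\dv j_\e^t=\dv j_* .
\end{equation}
Since $e_*^0=\lambda$, we have $j_\e^0=\sigma_\e P_\e^0\lambda$. For $t>0$, the \emph{deflected current}
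\[
d_\e^t:=\frac{j_\e^t-j_\e^0}{t}
\]
is divergence free and tends weakly to $0$ as $\e\to0$.

\subsection{A formula for the gap}

\begin{Prop}\label{prop}
For $t>0$ small enough,
\begin{equation}\label{bound}
\limsup_{\e\to0}\|d_\e^t\|_2\le C .
\end{equation}
Moreover, if $\varphi\in\mathscr C_c^\infty(\Omega)$ or $\varphi\equiv1$, then
\begin{equation}\label{formula}
\int_\Omega\varphi\ \mathscr D(h,h)\lambda\cdot\lambda\dx=\Lim\int_\Omega\varphi\ \rho_\e d_\e^t\cdot d_\e^t\dx .
\end{equation}
\end{Prop}

\begin{proof}
For $s,t\in[0,1]$ we have
\begin{equation}\label{pair}
\lim_{\e\to0}\int_\Omega\varphi\ e_\e^s\cdot j_\e^t\dx=\int_\Omega\varphi\ e_*^s\cdot j_*\dx .
\end{equation}
For $\varphi\in\mathscr C_c^\infty(\Omega)$ this is the div-curl lemma. For $\varphi\equiv1$ it holds because $\int_\Omega\nabla w_\e^s\cdot j_\e^t\dx=\int_\Omega\nabla w_\e^s\cdot j_*\dx\to0$.

As $\rho_\e$ is symmetric, expanding the square gives the pointwise identity
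\begin{equation}\label{square}
\big(\rho_\e(th)-\rho_\e\big)j_\e^t\cdot j_\e^t+\rho_\e(j_\e^t-j_\e^0)\cdot(j_\e^t-j_\e^0)
=e_\e^t\cdot j_\e^t-2\,e_\e^0\cdot j_\e^t+e_\e^0\cdot j_\e^0 .
\end{equation}
By \eqref{pair}, the right-hand side, tested against $\varphi$, converges to $(e_*^t-e_*^0)\cdot j_*=\big(\rho_*(th)-\rho_*\big)j_*\cdot j_*$. Set $M_\e^t:=t^{-2}\big(\rho_\e(th)^s-\rho_\e\big)$ and $M_*^t:=t^{-2}\big(\rho_*(th)^s-\rho_*\big)$. After division by $t^2$ we obtain
\begin{equation}\label{energy}
\lim_{\e\to0}\int_\Omega\varphi\,\big(M_\e^tj_\e^t\cdot j_\e^t+\rho_\e d_\e^t\cdot d_\e^t\big)\dx=\int_\Omega\varphi\ M_*^tj_*\cdot j_*\dx .
\end{equation}

The Hall terms have no symmetric part, so \eqref{H2} and \eqref{H3} give
\begin{equation}\label{Mt}
\sup_\e\|M_\e^t-\mathscr M_\e(h,h)\|_\infty\to0,\qquad\|M_*^t-\mathscr M_*(h,h)\|_1\to0\qquad\text{as }t\to0 .
\end{equation}
In particular, for small $t$ the terms of \eqref{energy} which contain $M_\e^t$ and $M_*^t$ are bounded by $C$. Taking $\varphi\equiv1$ and using $\rho_\e\ge\beta^{-1}I$, we get \eqref{bound}.

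By \eqref{bound}, $\Lim\|j_\e^t-j_\e^0\|_2=0$. Together with \eqref{Mt}, this yields
\[
\Lim\big\|M_\e^tj_\e^t\cdot j_\e^t-\mathscr M_\e(h,h)j_\e^0\cdot j_\e^0\big\|_1=0 .
\]
Letting $t\to0$ in \eqref{energy}, we conclude that
\[
\Lim\int_\Omega\varphi\ \rho_\e d_\e^t\cdot d_\e^t\dx
=\int_\Omega\varphi\ \mathscr M_*(h,h)j_*\cdot j_*\dx-\lim_{\e\to0}\int_\Omega\varphi\ \mathscr M_\e(h,h)j_\e^0\cdot j_\e^0\dx .
\]
This is \eqref{formula}, since $j_*=\sigma_*\lambda$ and $j_\e^0=\sigma_\e P_\e^0\lambda$.
\end{proof}

\section{Comparison of the effective and local magneto-resistances}\label{sec3}

\subsection{The main result}

\begin{Theo}[Briane, Pater \cite{BP}, Theorem 3.1]\label{main}
Assume \eqref{H1}--\eqref{H3}, and let $h\in O$. Along any sequence for which the limit below exists,
\begin{equation}\label{ineq}
\sigma_*\,\mathscr M_*(h,h)\,\sigma_*\ \ge\ \lim_{w-L^1(\Omega)}(\sigma_\e P_\e^0)^\T\mathscr M_\e(h,h)\,(\sigma_\e P_\e^0)\qquad\text{a.e.\ in }\Omega .
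\end{equation}
The two sides agree a.e.\ in $\Omega$ if and only if
\begin{equation}\label{compact}
\Curl\big(\mathscr R_\e(h)\,\sigma_\e P_\e^0\big)\ \text{ is relatively compact in }H^{-1}(\Omega)^{3\times3\times3}.
\end{equation}
\end{Theo}

\noindent\textit{Proof of the inequality.} The right-hand side of \eqref{formula} is non-negative when $\varphi\ge0$. Hence $\mathscr D(h,h)\lambda\cdot\lambda\ge0$ a.e., and \eqref{ineq} follows by letting $\lambda$ range over $\mathbb Q^3$.

\bigskip

\noindent\textit{Proof of the case of equality.} Consider the Hall field $f_\e:=\mathscr R_\e(h)j_\e^0$. Condition \eqref{compact} says that $\curl f_\e$ is relatively compact in $H^{-1}(\Omega)^{3\times3}$ for every $\lambda$. Subtracting Ohm's laws $e_\e^t=\rho_\e(th)j_\e^t$ and $e_\e^0=\rho_\e j_\e^0$, we get
\begin{equation}\label{ohm}
g_\e^t:=\frac{e_\e^t-e_\e^0}{t}=\rho_\e d_\e^t+\frac{\rho_\e(th)-\rho_\e}{t}\,j_\e^t .
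\end{equation}
By \eqref{H2}, the last quotient is $\mathscr R_\e(h)+O(t)$ in $L^\infty(\Omega)$, uniformly in $\e$. Since $\Lim\|j_\e^t-j_\e^0\|_2=0$, it follows that
\begin{equation}\label{split}
g_\e^t-f_\e=\rho_\e d_\e^t+r_\e^t,\qquad\text{with}\quad\Lim\|r_\e^t\|_2=0 .
\end{equation}
Note that, by \eqref{fields}, $\curl g_\e^t$ does not depend on $\e$.

\smallskip

Suppose that $\mathscr D(h,h)=0$. Formula \eqref{formula} with $\varphi\equiv1$ gives $\Lim\|d_\e^t\|_2=0$, so $\Lim\|g_\e^t-f_\e\|_2=0$ by \eqref{split}. As $\curl g_\e^t=\curl g_{\e'}^t$, we have
\[
\limsup_{\e,\e'\to0}\|\curl f_\e-\curl f_{\e'}\|_{H^{-1}(\Omega)}\le C\limsup_{\e\to0}\|f_\e-g_\e^t\|_2\ \xrightarrow[t\to0]{}\ 0 .
\]
Thus $\curl f_\e$ is a Cauchy sequence in $H^{-1}(\Omega)^{3\times3}$ for every $\lambda$, which proves \eqref{compact}.

\smallskip

Conversely, suppose \eqref{compact}, and let $\varphi\in\mathscr C_c^\infty(\Omega)$. For fixed $t$, the sequence $g_\e^t-f_\e$ is bounded in $L^2(\Omega)^3$ and has a relatively compact curl, while $d_\e^t$ is divergence free and tends weakly to $0$. The div-curl lemma, applied to each subsequence along which $f_\e$ converges weakly, gives
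\[
\lim_{\e\to0}\int_\Omega\varphi\,(g_\e^t-f_\e)\cdot d_\e^t\dx=0 .
\]
Therefore, by \eqref{formula}, \eqref{split} and \eqref{bound},
\[
\int_\Omega\varphi\ \mathscr D(h,h)\lambda\cdot\lambda\dx=-\Lim\int_\Omega\varphi\ r_\e^t\cdot d_\e^t\dx=0 .
\]
Since $\varphi$ and $\lambda$ are arbitrary and $\mathscr D(h,h)$ is symmetric, $\mathscr D(h,h)=0$. \qed

\begin{Rem}
The proof uses neither the dimension of the space nor any regularity of $\partial\Omega$. It gives the compactness \eqref{compact} on the whole of $\Omega$, and not only locally, because $\varphi\equiv1$ is allowed in \eqref{formula}.
\end{Rem}

\begin{Rem}\label{rem-ae}
No norm is attached to the remainder of the effective expansion in \cite{BP}, formula (2.8). Assumption \eqref{H3} covers every $L^p$ norm, and a remainder which is $o(|h|^2)$ almost everywhere would also do. Indeed, \eqref{pair}, \eqref{energy} and \eqref{ohm} do not rely on \eqref{H3}. Let $0\le\varphi\in\mathscr C_c^\infty(\Omega)$ and let $t$ be small. By \eqref{ohm} and Young's inequality, $|d_\e^t|^2\le2\beta\,g_\e^t\cdot d_\e^t+C|j_\e^t|^2$. We also have $|j_\e^t|^2\le\beta\,e_\e^t\cdot j_\e^t$. Hence \eqref{pair} gives
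\[
\limsup_{\e\to0}\int_\Omega\varphi\,\big(|d_\e^t|^2+|j_\e^t|^2\big)\dx\le C\int_\Omega\varphi\dx,
\]
with $C$ independent of $\varphi$. Then \eqref{energy} shows that $|M_*^tj_*\cdot j_*|\le C$ a.e. By dominated convergence, $M_*^tj_*\cdot j_*\to\mathscr M_*(h,h)j_*\cdot j_*$ in $L^1(\Omega)$, which is the only consequence of \eqref{H3} that we used.
\end{Rem}

\subsection{The periodic case}

Let $\sigma(h)\in\mathcal M(\alpha,\beta;Y)$ be extended to $\R^3$ by periodicity. For $\lambda\in\R^3$, let $P(h)\lambda$ be the periodic curl-free field of mean $\lambda$ such that $\sigma(h)P(h)\lambda$ is divergence free. The effective conductivity is $\sigma_*(h)=\langle\sigma(h)P(h)\rangle$, and we set $P^0:=P(0)$. We assume that $\rho(h):=\sigma(h)^{-1}$ and $\rho_*(h):=\sigma_*(h)^{-1}$ satisfy \eqref{H2} and \eqref{H3} on $Y$, with the index $\e$ removed.

\begin{Cor}[\cite{BP}, Corollary 3.1]
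For every $h\in O$,
\[
\mathscr D(h,h):=\sigma_*\,\mathscr M_*(h,h)\,\sigma_*-\big\langle(\sigma P^0)^\T\mathscr M(h,h)\,(\sigma P^0)\big\rangle\ \ge\ 0,
\]
and $\mathscr D(h,h)=0$ if and only if $\Curl\big(\mathscr R(h)\,\sigma P^0\big)=0$ in $\mathscr D'(\R^3)$.
\end{Cor}

\begin{proof}
We repeat the argument without $\e$. The div-curl lemma is replaced by the identity $\langle a\cdot b\rangle=\langle a\rangle\cdot\langle b\rangle$, valid by Parseval's formula for periodic $L^2$ fields with $\curl a=0$ and $\dv b=0$.

Set $j_*:=\sigma_*\lambda$, $e^t:=P(th)\rho_*(th)j_*$ and $j^t:=\sigma(th)e^t$, so that $\langle j^t\rangle=j_*$ and $j^0=\sigma P^0\lambda$. Define $d^t$, $g^t$, $f$, $M^t$ and $M_*^t$ as above. Averaging \eqref{square} gives
\[
\langle M^tj^t\cdot j^t\rangle+\langle\rho\,d^t\cdot d^t\rangle=M_*^tj_*\cdot j_* .
\]
Since $\langle|j^t|^2\rangle\le\beta\,\rho_*(th)j_*\cdot j_*\le C$, the field $d^t$ is bounded in $L^2(Y)^3$ for small $t$. Hence $j^t\to j^0$, and we obtain from the last identity and from \eqref{ohm} that
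\[
\mathscr D(h,h)\lambda\cdot\lambda=\lim_{t\to0}\langle\rho\,d^t\cdot d^t\rangle\ge0,\qquad g^t-f-\rho\,d^t\to0\ \text{ in }L^2(Y)^3 .
\]
If $\mathscr D(h,h)\lambda\cdot\lambda=0$, then $d^t\to0$, so $f$ is the limit of the curl-free fields $g^t$ and is itself curl free. If $\curl f=0$, then $\langle(g^t-f)\cdot d^t\rangle=0$ because $d^t$ is divergence free with mean zero, so $\langle\rho\,d^t\cdot d^t\rangle\to0$. As $f=\mathscr R(h)\sigma P^0\lambda$ and $\lambda$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
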